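\documentclass[journal,twoside]{IEEEtran}
\usepackage{amsfonts,amssymb,mathrsfs}
\usepackage[centertags]{amsmath}
\newtheorem{thm}{\bf Theorem}
\newtheorem{lem}{\bf Lemma}
\newtheorem{prop}{\bf Proposition}
\newtheorem{cons}{Construction}[section]
\newtheorem{defn}{Definition}
\newtheorem{eg}{Example}[section]
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\covol}{covol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Herm}{Herm}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\md}{mindet}

\begin{document}

\title{Coherent and Differential Lattice Space-Time Codes: Classification and Optimal Coding Gain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Division algebras supply the best known full-rate space-time codes, both for coherent detection and, through the Cayley transform, for differential detection. Their optimality has so far been established only within prescribed algebraic families. This paper treats all full-rank lattices of $n\times n$ complex matrices and all full-rank lattices of $n\times n$ Hermitian matrices. For every $n\geq2$, a lattice with non-vanishing determinant is shown to come from a division algebra, or from the symmetric elements of a division algebra with unitary involution. For all sufficiently large $n$, the largest normalized minimum determinant is shown to be exactly $\sqrt2\cdot7^{-n/4}$ in the coherent case and $28^{-(n-1)/4}$ in the differential case. Both values are attained in one division algebra over $\Q(\sqrt{-7})$. The sphere packing bound on the coding gain is therefore too large by a factor of order $n$. The proofs combine Ratner's theorem, strong approximation and the functional equation of $p$-adic zeta integrals.
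\end{abstract}

\begin{IEEEkeywords}
Algebra, coding gain, differential modulation, lattices, non-vanishing determinant, space-time coding.
\end{IEEEkeywords}

\section{Introduction}
\label{sec1}
\IEEEPARstart{S}{uppose} that $n$ antennas, placed on one terminal or on several cooperating terminals, send an $n\times n$ codeword over a slowly fading channel. At high signal-to-noise ratio, the figure of merit of the codebook is the smallest determinant of a difference of two codewords. This holds when the receiver knows the channel \cite{TSC}. It also holds when the receiver does not, and unitary codewords are encoded differentially \cite{HoS,SHHS}. Rajan and Rajan \cite{RaR} used extended Clifford algebras to build differential codes for relay networks with low decoding complexity, and left the maximization of the coding gain open. Behind that problem lie two questions which are open already for collocated antennas. How large can the coding gain of a linear code be? Is the algebraic structure of the good codes necessary?

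For coherent detection, division algebras were proposed in \cite{SRS}. The Golden code \cite{BRV} and the perfect codes \cite{ORBV} have a non-vanishing determinant (NVD), which at full rate implies the optimal diversity-multiplexing tradeoff \cite{EKPKL}. New NVD families continue to appear \cite{BKK}. For differential detection, Hassibi and Hochwald \cite{HaH} obtain unitary codewords as Cayley transforms of Hermitian matrices, and algebraic differential codes were constructed in \cite{OgH,Ogg}. The optimality results are narrower. Oggier \cite{Ogg2} studied the optimality of the Golden code among codes from cyclic algebras. Vehkalahti, Hollanti, Lahtonen and Ranto \cite{VHLR} found the smallest discriminant of an order in a division algebra with given centre, and hence the best codes \emph{among orders}. For an arbitrary lattice, the available upper bounds are of sphere packing type, and they exceed the coding gain of all known codes by a factor that grows linearly with $n$. The one sharp result that we know for arbitrary lattices concerns $2\times2$ Hermitian matrices. It is Oppenheim's theorem on indefinite quaternary forms \cite{Opp}.

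The contributions of this paper are the following.
\begin{itemize}
\item All full-rate NVD lattices, coherent and differential, are classified for every $n\geq2$ (Theorem \ref{thm_class}). Each one comes from a division algebra.
\item For every $n$, a lattice of Hermitian matrices with normalized minimum determinant at least $28^{-(n-1)/4}$ is constructed (Construction \ref{cons_herm}).
\item For all sufficiently large $n$, no lattice of Hermitian matrices does better, and no lattice of complex matrices does better than a maximal order over $\Q(\sqrt{-7})$ (Theorem \ref{thm_opt}). No module structure, shaping or choice of algebra is assumed.
\end{itemize}

Several ingredients are borrowed. The coherent lattice of Construction \ref{cons_coh} is an instance of the maximal orders of \cite{VHLR}. The use of unipotent flows to prove that a form with no small values is rational goes back to Raghunathan and Margulis \cite{Mar}, and Theorem \ref{thm_class} follows that method. See \cite{GGN} for dynamical results on determinants of generic lattices. Bounding the minimum of an indefinite quadratic form through its $p$-adic values goes back to Watson \cite{Wat}. The main new step is Lemma \ref{lem_local}, which controls the values of the determinant on an arbitrary $p$-adic lattice by the volume of that lattice alone.

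\subsection{Organization of the paper}
Section \ref{sec2} gives the system model. Section \ref{sec3} states the design problem and the two theorems. Section \ref{sec4} constructs the codes, and Section \ref{sec5} proves that they are optimal. Section \ref{sec6} compares them with known codes, and Section \ref{sec7} lists what remains open. The classification, a local-global principle and a functional equation are proved in the appendices.

\subsection{Notation}
$X^H$ is the conjugate transpose of $X$, and $\Herm_n$ is the real space of $n\times n$ Hermitian matrices. Spaces of complex matrices carry the Euclidean structure $\mathrm{Re}\,\tr(X^HY)$. A lattice always has full rank, and $\covol$ is its covolume. For a number field $k$, we write $\mathcal O_k$ for the ring of integers, $d_k$ for the discriminant and $\Nm$ for the absolute norm. A finite place $v$ has completion $k_v$, residue field of size $q_v$ and normalized valuation $v(\cdot)$. The letters $C,C'$ denote effective absolute constants, which may change from line to line. Logarithms are natural.

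\section{System Model}
\label{sec2}
In coherent transmission, a codeword $X\in M_n(\C)$ is received as $XG+Z$, where the fading matrix $G$ is known to the receiver and $Z$ is noise. The pairwise error probability at high signal-to-noise ratio is governed by $|\det(X-X')|$. A full-rate linear code is the part of a lattice $\Lambda\subset M_n(\C)$ that lies in a bounded shaping region.

In differential transmission, the matrix sent in block $t$ is $S_t=U_tS_{t-1}$, with $U_t$ taken from a unitary codebook $\mathscr C$. The receiver compares consecutive blocks and needs no channel knowledge. The figure of merit is the diversity product
$$
\zeta(\mathscr C)=\tfrac12\min_{U\neq U'\in\mathscr C}|\det(U-U')|^{1/n}.
$$
Since the unitary group has dimension $n^2$, a packing argument gives $\zeta(\mathscr C)=O(|\mathscr C|^{-1/n^2})$ for fixed $n$. A Cayley code is built from a lattice $\Lambda\subset\Herm_n$ and a bounded open set $\Omega\subset\Herm_n$ with null boundary. For a scale $s>0$, it is
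$$
\mathscr C_s=\{U(X):X\in s\Lambda\cap\Omega\},\quad U(X)=(I+iX)^{-1}(I-iX).
$$

The two settings will be treated together. We put
$$
(V,\kappa)=\begin{cases}(M_n(\C),2)&\text{in the coherent case,}\\(\Herm_n,1)&\text{in the differential case,}\end{cases}
$$
so that $\dim_\R V=\kappa n^2$.

\section{Problem Statement}
\label{sec3}
\begin{defn}
For a lattice $\Lambda\subset V$, let
$$
\md(\Lambda)=\inf_{0\neq X\in\Lambda}|\det X|,\qquad
\delta(\Lambda)=\frac{\md(\Lambda)}{\covol(\Lambda)^{1/(\kappa n)}}.
$$
We call $\delta(\Lambda)$ the normalized minimum determinant and $\delta(\Lambda)^{2/n}$ the coding gain. The lattice has NVD if $\delta(\Lambda)>0$.
\end{defn}

This is the usual normalization in the coherent case. The next example shows that it is also the right one for Cayley codes.

\begin{eg}
\label{eg_cayley}
We have $U(X)-U(Y)=2i(I+iX)^{-1}(Y-X)(I+iY)^{-1}$. As $s\to0$, we also have $|\mathscr C_s|\sim s^{-n^2}\vol(\Omega)/\covol(\Lambda)$. Hence
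$$
\lim_{s\to0}\zeta(\mathscr C_s)\,|\mathscr C_s|^{1/n^2}
=\delta(\Lambda)^{1/n}\,\frac{\vol(\Omega)^{1/n^2}}{\sup_{X\in\Omega}\det(I+X^2)^{1/n}}.
$$
The inequality ``$\geq$'' is immediate. For ``$\leq$'', take two points near a maximizer in $\Omega$ that differ by $s$ times a lattice vector of nearly minimal determinant. Thus a family of Cayley codes has the optimal decay $|\mathscr C|^{-1/n^2}$ exactly when $\Lambda$ has NVD. For every shaping region, the best lattice is the one with the largest $\delta$.
\end{eg}

\begin{eg}
\label{eg_hermite}
The inequality $n|\det X|^{2/n}\leq\tr(X^HX)$ gives $\delta(\Lambda)^{2/n}\leq\gamma_{\kappa n^2}/n$, where $\gamma_j$ is Hermite's constant. This is the sphere packing bound. It grows linearly with $n$.
\end{eg}

The design problem is to describe the lattices with $\delta>0$ and to maximize $\delta$. The first part is answered in the following terms.

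\begin{defn}
\label{defn_space}
Let $k=\Q$ in the differential case, and let $k\subset\C$ be any imaginary quadratic field in the coherent case. A \emph{division space} is a $k$-space $W$ of one of two types.
\begin{enumerate}
\item Inner type (coherent case only): $W=B$ is a central division algebra of degree $n$ over $k$.
\item Outer type: $W=\{X\in B:\tau(X)=X\}$. Here $B$ is a central division algebra of degree $n$ over a totally imaginary quadratic extension $E/k$, and $\tau$ is an involution of $B$ inducing the nontrivial automorphism of $E/k$.
\end{enumerate}
We write $N:W\to k$ for the reduced norm. A \emph{realization} is a $k$-linear map $\iota:W\to V$ that induces an isomorphism $W\otimes_\Q\R\to V$ and satisfies $\det\iota(X)=cN(X)$ for some constant $c\neq0$.
\end{defn}

Every division space has a realization, obtained by splitting $B$ at the infinite place. A lattice in $W$ means the $\Z$-span of a $\Q$-basis.

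\begin{thm}
\label{thm_class}
Let $n\geq2$. A lattice in $V$ has NVD if and only if it is the image of a lattice in a division space under a realization.
\end{thm}
\begin{IEEEproof}
See Appendix \ref{app_class}.
\end{IEEEproof}

\begin{thm}
\label{thm_opt}
Let $\delta_n=\sqrt2\cdot7^{-n/4}$ in the coherent case and $\delta_n=28^{-(n-1)/4}$ in the differential case.
\begin{enumerate}
\item For every $n\geq2$ there is a lattice $\Lambda\subset V$ with $\delta(\Lambda)\geq\delta_n$.
\item There is an effective absolute constant $n_0$ such that $\delta(\Lambda)\leq\delta_n$ for all $n\geq n_0$ and all lattices $\Lambda\subset V$. Equality is possible only if $B$ has centre $\Q(\sqrt{-7})$ and is ramified exactly at the two primes above $2$.
\end{enumerate}
\end{thm}

\section{Construction of the Codes}
\label{sec4}
We first express $\delta$ through local invariants and then choose the algebra. Standard facts on algebras, orders and involutions are taken from \cite{Rei,KMRT}.

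\subsection{Local invariants}
Let $W$ be a division space, $v$ a finite place of $k$, and $W_v=W\otimes_kk_v$. There are two possibilities.
\begin{itemize}
\item $W$ is inner, or $v$ splits in $E$. Then $W_v$ is a central simple $k_v$-algebra of degree $n$, with reduced norm $N$. Let $m_v$ be its index and put $c_v=0$. A \emph{standard lattice} is a maximal order.
\item $E_v$ is a field. Then $B$ splits at $v$, and $W_v$ can be identified with the space $\Herm_n(E_v)$ of Hermitian matrices over $E_v$, with $N$ a constant multiple of $\det$. Put $m_v=1$, and let $c_v$ be the valuation of the discriminant of $E_v/k_v$. A \emph{standard lattice} is the set of Hermitian matrices with integral entries.
\end{itemize}
Since $B$ is a division algebra, the least common multiple of the $m_v$ is $n$. Define
$$
d_v=n^2\Big(1-\frac1{m_v}\Big)+c_v\frac{n(n-1)}2,\qquad
\Delta=|d_k|\prod_vq_v^{d_v/n^2}.
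$$

Fix an additive character $\psi$ of $k_v$ whose conductor is the valuation ring. Give $W_v$ the measure that is self-dual for $\psi(\mathrm{Trd}(XY))$, where $\mathrm{Trd}$ is the reduced trace. The usual discriminant formulas show that a standard lattice has volume $q_v^{-n\nu-d_v/2}$, where $\nu$ is the least valuation of $N$ on it.

Scaling a realization does not change $\delta$, so we take $|c|=1$ and identify $W$ with its image. For a lattice $\Lambda\subset W$, let $\Lambda_p=\Lambda\otimes\Z_p\subset\prod_{v|p}W_v$. Then
\begin{equation}
\label{eqn_covol}
\covol(\Lambda)=\kappa^{-n^2}|d_k|^{n^2/2}\prod_p\vol(\Lambda_p)^{-1}.
\end{equation}
Indeed, for a free $\mathcal O_k$-module with basis $(e_i)$, both sides equal $\kappa^{-n^2}|d_k|^{n^2/2}|\det(\mathrm{Trd}(e_ie_j))|^{\kappa/2}$. The general case follows by comparing indices.

Suppose that $\Lambda$ is an $\mathcal O_k$-lattice that is standard at every $v$. All values of $N$ on $\Lambda$ then lie in the ideal $\mathfrak a$ that has valuation $\nu$ at each $v$, and so $\md(\Lambda)^\kappa\geq\Nm\mathfrak a$. By \eqref{eqn_covol},
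\begin{equation}
\label{eqn_standard}
\delta(\Lambda)^{\kappa n}\geq\kappa^{n^2}\Delta^{-n^2/2}.
\end{equation}
Such lattices exist. Any $\mathcal O_k$-lattice is standard at almost all places, and it can be modified at will at the others.

\subsection{The two lattices}
The prime $2$ splits in $\Q(\sqrt{-7})$. Let $B_n$ be the division algebra over this field with Hasse invariants $1/n$ and $-1/n$ at the two primes above $2$, and $0$ elsewhere.

\begin{cons}[Coherent case, cf.\ \cite{VHLR}]
\label{cons_coh}
Take $k=\Q(\sqrt{-7})$ and $W=B_n$, and let $\Lambda$ be a maximal order. Then $\Delta=7\cdot4^{1-1/n}$.
\end{cons}

\begin{cons}[Differential case]
\label{cons_herm}
The invariants of $B_n$ at conjugate primes are opposite. By Albert's criterion, $B_n$ has an involution $\tau$ inducing complex conjugation on its centre. Take $k=\Q$ and $W=\{X\in B_n:\tau(X)=X\}$, and let $\Lambda\subset W$ be standard at every prime. Here $d_2=n(n-1)$, $d_7=n(n-1)/2$, and all other $d_p$ vanish. Hence $\Delta=28^{(n-1)/(2n)}$.
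\end{cons}

We call these two values $\Delta_0$. In both cases $\kappa^{n^2}\Delta_0^{-n^2/2}=\delta_n^{\kappa n}$, so \eqref{eqn_standard} proves part 1 of Theorem \ref{thm_opt}. A division space will be called \emph{extremal} if $B$ is as described in part 2 and $W$ is inner in the coherent case. Extremal spaces have $\Delta=\Delta_0$.

\section{Optimality of the Codes}
\label{sec5}
By Theorem \ref{thm_class}, we may assume that $\Lambda$ is a lattice in a division space. Minimizing $\Delta$ does not finish the proof. A lattice that is not standard can miss small values of $N$ for congruence reasons, and its minimum determinant can then be much larger than the ideal of its values suggests. We show that such a gain always costs more in covolume than it brings.

\subsection{Values of the determinant on a $p$-adic lattice}
Fix $v$, drop it from the notation, and put $F=k_v$. Let $\mathcal O$ be the valuation ring of $F$ and $\pi$ a uniformizer. Put $U_0=\mathcal O^\times$ and $U_e=1+\pi^e\mathcal O$ for $e\geq1$. Let $\eta$ be the quadratic character of $E_v/F$ if $E_v$ is a field, and let $\eta=1$ otherwise. The conductor exponent of $\eta$ is $c$.

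Let $\chi$ be a character of $F^\times$ with $\chi(\pi)=1$. Put $\omega=\chi|\cdot|^s$ and $t=q^{-s}$. For $\Phi$ locally constant with compact support, define
$$
Z(\Phi,\omega)=\int_{W_v}\Phi(X)\,\omega(NX)\,dX .
$$
Let $\Gamma$ be Tate's factor. For unramified $\omega'$ it is
$$
\Gamma(\omega')=\frac{1-\omega'(\pi)^{-1}}{1-\omega'(\pi)q^{-1}}.
$$
For a unitary $\chi'$ with conductor exponent $f\geq1$, it is $\Gamma(\chi'|\cdot|^s)=\epsilon q^{f(s+1/2)}$. Here and below, $\epsilon$ denotes a constant of modulus one.

\begin{prop}
\label{prop_fe}
$Z(\Phi,\omega)$ is a rational function of $t$, and
\begin{equation}
\label{eqn_fe}
Z(\Phi,\omega)=\epsilon\prod_{j=0}^{n-1}\Gamma(\omega\eta^j|\cdot|^j)\cdot Z(\hat\Phi,\omega^{-1}\eta^{n-1}|\cdot|^{-n}).
\end{equation}
Moreover, $A(t)Z(\Phi,\omega)$ is a Laurent polynomial in $t$, where
$$
A(t)=\prod_j\big(1-(\chi\eta^j)(\pi)\,q^{-j-1}t\big).
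$$
The product runs over those $0\leq j<n$ for which $m\mid j+1$ and $\chi\eta^j$ is unramified.
\end{prop}

For central simple algebras, this is the local theory of Godement and Jacquet \cite{GoJ} for the representation $\chi\circ N$. For Hermitian matrices, the functional equation appears in \cite{KuS}, and Appendix \ref{app_fe} gives a proof of the whole statement.

Now let $M\subset W_v$ be any compact open subgroup, and let $\mathcal K$ be a coset of $M$. Let $\nu$ be the least valuation of $N$ on $\mathcal K$. The \emph{excess} $x$ of $\mathcal K$ is defined by
$$
\vol(M)=q^{-n\nu-d/2-x}.
$$
Standard lattices have excess zero, so $q^x$ is always an integer power of $p$. The excess does not change if $N$ is multiplied by a constant $a$ and the measure by $|a|^n$. In the Hermitian case we may therefore assume that $N=\det$.

\begin{lem}
\label{lem_local}
The following hold for every such coset $\mathcal K$.
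\begin{enumerate}
\item[(a)] $x\geq0$, unless $q=2$ and $m=1$. In that case $x\geq-2$.
\item[(b)] If $F=\Q_p$, $X$ is uniform on $\mathcal K$ and $l\geq0$ is an integer, then
$$
\Pr\{v(NX)>\nu+x/n+l\}\leq32\,q^{-l-1}.
$$
\item[(c)] Let $e\geq0$ be an integer with
\begin{equation}
\label{eqn_e}
(e+1)(n^2/2-1)\geq x+d/2+n+3 .
\end{equation}
If $e\geq c$, then $N(\mathcal K)$ contains a coset $aU_e$ with $v(a)=\nu$. If $e=0$ and $c=1$, it contains a coset $a(\mathcal O^\times)^2$ with $v(a)=\nu$.
\item[(d)] There is an absolute constant $q_0$ with the following property. If $n\geq4$, $q\geq q_0$, $d=0$ and $x\leq n/2$, then $N(\mathcal K)$ contains every nonzero element of valuation at least $\nu$.
\end{enumerate}
\end{lem}

\begin{IEEEproof}
Let $X$ be uniform on $\mathcal K$, and put
$$
z_\chi(j)=\mathrm E\big[\chi(NX)\,\mathbf 1\{v(NX)=\nu+j\}\big].
$$
Take $\Phi=\mathbf 1_{\mathcal K}/\vol(M)$. Then $Z(\Phi,\omega)=t^\nu\sum_{j\geq0}z_\chi(j)t^j$. The function $|\hat\Phi|$ is the indicator of the dual of $M$, which has volume $1/\vol(M)$. With $u=q^n/t$, the last factor of \eqref{eqn_fe} is therefore a Laurent series
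\begin{equation}
\label{eqn_dual}
\sum_iw_iu^i,\qquad\sum_i|w_i|\leq1/\vol(M).
\end{equation}

\emph{Ramified characters.} Suppose that $\chi$ and $\chi\eta$ both have conductor exponent $f\geq1$. Then $A=1$, and the product of the $\Gamma$'s is $\epsilon q^{-fn^2/2}u^{nf}$. Both sides of \eqref{eqn_fe} are Laurent polynomials. Comparing coefficients gives
\begin{equation}
\label{eqn_ram}
|z_\chi(j)|\leq q^{x+d/2-nj-fn^2/2}.
\end{equation}

\emph{The trivial character.} For $\chi=1$, the product of the $\Gamma$'s equals
\begin{equation}
\label{eqn_gamma}
\epsilon\,q^{-d/2}u^bA^*(u)/A(t).
\end{equation}
Here $b$ is an integer and $A^*(u)$ is a product of factors $1\pm q^{j-n}u$ with distinct $j<n$. This is clear if $d=0$. If $c>0$, each odd $j$ contributes $\epsilon u^cq^{-c(n-j-1/2)}$, and the sum of $n-j-1/2$ over the odd $j$ is $n(n-1)/4$. If $m>1$, the numerator of each factor with $m\nmid j$ cancels the preceding denominator and leaves $-q^{j-n}u$. The sum of $n-j$ over these $j$ is $n^2(1-1/m)/2$. This proves \eqref{eqn_gamma}.

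The $i$-th coefficient of $A$ or $A^*$ has modulus at most $q^{-i(i+1)/2}\prod_{h\leq i}(1-q^{-h})^{-1}$, which is at most $1$. Write
$$
A(t)\sum_jz_1(j)t^j=\sum_{j\geq0}P_jt^j .
$$
This is a polynomial. From $\sum_jz_1(j)=1$, \eqref{eqn_fe}, \eqref{eqn_dual} and \eqref{eqn_gamma}, we obtain
\begin{equation}
\label{eqn_unram}
|P_j|\leq\min\{1,q^{x-nj}\},\qquad\sum_jP_j=A(1).
\end{equation}
Write $1/A(t)=\sum_jL_jt^j$. Then $z_1(j)=\sum_iP_iL_{j-i}$ and $|L_j|\leq4q^{-j}$.

(a) By \eqref{eqn_unram},
$$
q^x\geq(1-q^{-n})A(1)\geq(1-q^{-n})\prod_{h\geq1}(1-q^{-hm}).
$$
The right side exceeds $1/2$ if $q^m\geq4$, exceeds $1/3$ if $q^m=3$, and exceeds $1/8$ if $q^m=2$. Since $q^x$ is a power of $p$, the claim follows.

(b) Now $x$ is an integer. With $J=\lfloor x/n\rfloor$, the probability is at most $8q^{-l-1}\sum_i|P_i|q^{i-J}$. By \eqref{eqn_unram}, the terms with $i\leq J$ sum to at most $2$, and so do the terms with $i>J$.

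For (c) and (d), consider the law of $\pi^{-\nu-j}NX$ restricted to $\mathcal O^\times$. Its Fourier coefficients are the $z_\chi(j)$. At most $q^f$ characters have conductor exponent $f$, so by \eqref{eqn_ram} this law has the continuous density $\sum_\chi z_\chi(j)\bar\chi$. Since $N(\mathcal K)$ is compact, every point of positive density gives a value of $N$.

(c) We first show that $z_1(0)\geq2^{-n-1}$. Fix $X_0\in\mathcal K$ with $v(NX_0)=\nu$, and let $Y_0,\dots,Y_n$ be independent and uniform on $M$. The $(n+1)$-st differences of $N$ vanish. Hence $NX_0$ is a signed sum of the values of $N$ at the points $X_0+\sum_{i\in S}Y_i$ with $S\neq\emptyset$, and one of these values has valuation $\nu$. Each of the points is uniform on $\mathcal K$, so the union bound gives the claim.

Let $U$ be $U_e$ or $(\mathcal O^\times)^2$, as in the statement. The characters trivial on $U$ contribute a function that is constant on cosets of $U$ and has mean $z_1(0)$. It is at least $2^{-n-1}$ on some coset. For every other character, $\chi$ and $\chi\eta$ have the same conductor exponent $f>e$. By \eqref{eqn_ram} and \eqref{eqn_e}, these characters contribute at most
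$$
\sum_{f>e}q^{f+x+d/2-fn^2/2}\leq2q^{-n-3}<2^{-n-1}.
$$
The density is thus positive on a whole coset.

(d) Here $L_j=q^{-j}(1+O(1/q))$ and $A(1)=1+O(1/q)$. By \eqref{eqn_unram}, $\sum_{i\geq1}|P_i|q^i=O(1/q)$. Hence $z_1(j)=q^{-j}(1+O(1/q))$. By \eqref{eqn_ram}, all other characters together contribute $O(q^{-j-1})$. The implied constants are absolute, so the density is positive for every $j\geq0$ once $q$ is large.
\end{IEEEproof}

\subsection{From local to global values}
\begin{prop}
\label{prop_lg}
Let $\Lambda$ be a lattice in a division space and let $a\in k^\times$. If $a\in N(\Lambda_p)$ for every prime $p$, then $a\in N(\Lambda)$.
\end{prop}
\begin{IEEEproof}
See Appendix \ref{app_lg}.
\end{IEEEproof}

For each $p$, choose $(X_v)_{v|p}\in\Lambda_p$ maximizing $\prod_{v|p}|NX_v|_v$. Put
$$
M_v=\Lambda_p\cap W_v,\qquad\mathcal K_v=X_v+M_v,\qquad\nu_v=v(NX_v).
$$
By maximality, $\nu_v$ is the least valuation of $N$ on $\mathcal K_v$. Let $x_v$ be the excess of $\mathcal K_v$. Since $\prod_{v|p}\mathcal K_v\subset\Lambda_p$, Proposition \ref{prop_lg} shows that an element of $k^\times$ lying in every $N(\mathcal K_v)$ is a value of $N$ on $\Lambda$.

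Define $\xi_p$ by
$$
\vol(\Lambda_p)=\exp(-\xi_p)\prod_{v|p}q_v^{-n\nu_v-d_v/2}.
$$
Almost all $\nu_v$ and $\xi_p$ vanish. Let $\mathfrak a$ be the fractional ideal with valuations $\nu_v$, and put
$$
\xi=\sum_p\xi_p,\qquad\mu=\md(\Lambda)^\kappa/\Nm\mathfrak a .
$$
Then \eqref{eqn_covol} reads
\begin{equation}
\label{eqn_main}
\kappa n\log\frac{\delta(\Lambda)}{\delta_n}=n\log\mu-\xi-\frac{n^2}2\log\frac\Delta{\Delta_0}.
\end{equation}
We must show that the right side is not positive.

If $\Lambda$ is not an $\mathcal O_k$-module, then $\Lambda_p$ can be much larger than $\prod_{v|p}M_v$. The next lemma shows that the $x_v$ are still controlled by $\xi_p$.

\begin{lem}
\label{lem_xi}
We have $\xi_p\geq0$, unless some $v|p$ has $q_v=2$ and $m_v=1$. In all cases $\xi_2\geq-4\log2$. For $v|p$,
\begin{equation}
\label{eqn_link}
x_v\log q_v\leq2\xi_p+Cn\,\mathbf 1\{p<64\}.
\end{equation}
\end{lem}
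\begin{IEEEproof}
If only one place lies above $p$, then $\xi_p=x_v\log q_v$, and Lemma \ref{lem_local}(a) applies. Otherwise there are two places $v,v'$, both with completion $\Q_p$. Let $M^v$ and $M^{v'}$ be the projections of $\Lambda_p$.

Take a point of $M^{v'}$ at which $N$ has least valuation. The fibre of $\Lambda_p$ over it is a coset of $M_v$, and we minimize the valuation of $N$ on that coset. The sum of the two valuations obtained is at least $\nu_v+\nu_{v'}$. Also $\vol(\Lambda_p)=\vol(M_v)\vol(M^{v'})$. Hence $\xi_p/\log p$ is at least the sum of the excesses of $M^{v'}$ and of the fibre. Lemma \ref{lem_local}(a) gives the first two claims.

Write $[M^v:M_v]=[M^{v'}:M_{v'}]=p^h$. Then
$$
\vol(\Lambda_p)=p^h\vol(M_v)\vol(M_{v'})=p^{-h}\vol(M^v)\vol(M^{v'}).
$$
The first equality gives $(x_v+x_{v'})\log p=\xi_p+h\log p$. Let $l=0$ if $p>64$, and $l=6$ otherwise. A uniform point of $\Lambda_p$ has uniform projections. By Lemma \ref{lem_local}(b), with positive probability its valuation at $v$ is at most
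$$
\big(-\log_p\vol(M^v)-d_v/2\big)/n+l,
$$
and simultaneously the same bound holds at $v'$. The sum of the two valuations is at least $\nu_v+\nu_{v'}$, so the second equality gives $\xi_p\geq(h-2nl)\log p$. Thus $(x_v+x_{v'})\log p\leq2\xi_p+2nl\log p$. Applying Lemma \ref{lem_local}(a) to $x_{v'}$ yields \eqref{eqn_link}.
\end{IEEEproof}

Put $\xi^+=\sum_p\max\{\xi_p,0\}$. By Lemma \ref{lem_xi}, $\xi^+\leq\xi+3$.

\begin{lem}
\label{lem_sieve}
For $n\geq6$,
$$
\log\mu\leq C\big(1+\log\Delta+\xi^+/n^2\big)+\xi^+/(2n).
$$
\end{lem}
\begin{IEEEproof}
Let $p_1=\max\{q_0,5^{16}\}$. We divide the primes into three classes.

Let $\mathscr S$ consist of the primes $p$ such that $p<p_1$, or $d_v>0$ for some $v|p$, or $\xi_p>(n^2/10)\log p$. For $v|p$ with $p\in\mathscr S$, Lemma \ref{lem_local}(c) gives a coset $a_vU_{e_v}\subset N(\mathcal K_v)$ with $v(a_v)=\nu_v$ and
$$
1\leq e_v\leq C\big(1+c_v+\max\{x_v,0\}/n^2\big).
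$$
Put $Q=\prod_{p\in\mathscr S}p^{\max_{v|p}e_v}$. If $d_v>0$, then $d_v\geq n^2(1+c_v)/8$. Together with \eqref{eqn_link}, this gives
\begin{equation}
\label{eqn_Q}
\log Q\leq C\big(1+\log\Delta+\xi^+/n^2\big).
\end{equation}

Let $\mathscr T$ consist of the primes $p\notin\mathscr S$ with $\xi_p>(n/4)\log p$. For $v$ above such a prime, \eqref{eqn_link} gives $x_v\leq n^2/5$. By Lemma \ref{lem_local}(c) with $e=0$, the set $N(\mathcal K_v)$ contains every element of valuation $\nu_v$. The choice of $p_1$ gives
\begin{equation}
\label{eqn_T}
2|\mathscr T|\log5\leq\xi^+/(2n).
\end{equation}

At all remaining places $x_v\leq n/2$. By Lemma \ref{lem_local}(d), $N(\mathcal K_v)$ then contains every nonzero element of valuation at least $\nu_v$.

It remains to find a small $a\in\mathfrak a$ that lies in $a_vU_{e_v}$ above $\mathscr S$ and has valuation exactly $\nu_v$ above $\mathscr T$. By Minkowski's theorem there is $b\in\mathfrak a$ with $R=[\mathfrak a:b\mathcal O_k]\leq|d_k|^{1/2}$. By the Chinese remainder theorem, some $a_0\in\mathfrak a$ satisfies the conditions above $\mathscr S$ and has $v(a_0)=\nu_v$ for all $v|R$. These conditions depend only on $a_0$ modulo $QR\mathfrak a$. After reducing modulo $QRb\,\mathcal O_k$, we may assume that $|a_0|\leq QR|b||d_k|^{1/2}$.

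Consider $a=a_0+jQRb$ for $1\leq j\leq J$. These elements satisfy the same conditions as $a_0$. For $p\in\mathscr T$ with $p\nmid R$, we have $v(QRb)=\nu_v$ at each $v|p$. Hence at most two classes of $j$ modulo $p$ are forbidden. By inclusion and exclusion, at least $J(3/5)^{|\mathscr T|}-3^{|\mathscr T|}$ values of $j$ are allowed. This is positive for $J=5^{|\mathscr T|}+1$. The resulting $a$ is nonzero, because $2\in\mathscr S$, and it is a value of $N$ on $\Lambda$. Since $|b|^\kappa=R\,\Nm\mathfrak a$,
$$
\mu\leq R\,\big(QR\,(|d_k|^{1/2}+J)\big)^\kappa .
$$
Now use $|d_k|\leq\Delta$, \eqref{eqn_Q} and \eqref{eqn_T}.
\end{IEEEproof}

\subsection{Choice of the algebra}
\begin{lem}
\label{lem_disc}
For large $n$, every division space that is not extremal has $\Delta>1.05\,\Delta_0$.
\end{lem}
\begin{IEEEproof}
As $n\to\infty$, $\Delta_0$ increases to $28$ in the coherent case and to $\sqrt{28}$ in the differential case. Suppose that $\Delta\leq1.05\,\Delta_0$.

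Each place with $m_v>1$ contributes a factor at least $\sqrt2$ to $\Delta$. So there are at most nine such places, and their norms and the discriminants of $k$ and $E$ are bounded. The indices have least common multiple $n$, so one of them is at least $n^{1/9}$. For inner type the Hasse invariants sum to zero, so a second index is at least $n^{1/72}$. A place whose index tends to infinity contributes $q_v(1-o(1))$. Up to a factor $1-o(1)$, we therefore have
$$
\Delta\geq|d_k|\,q_vq_{v'}\ \text{(inner)},\qquad\Delta\geq|d_E|^{1/2}q_v\ \text{(outer)}.
$$
Here $v\neq v'$, and in the outer case $v$ splits in $E$. Every further place with $m_v>1$ multiplies these bounds by at least $\sqrt2$.

\emph{Coherent, inner type.} The bound is at least $36$ for $d_k=-3$, at least $40$ for $d_k=-4$, and at least $32$ for $|d_k|\geq8$. For $d_k=-7$ it is $28$ when both places lie above $2$, and at least $98$ otherwise. Only the extremal spaces remain.

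\emph{Coherent, outer type.} The totally imaginary quartic fields of discriminant below $225$ have discriminants $117$, $125$, $144$ and $189$ \cite{God}. The field of discriminant $125$ has no imaginary quadratic subfield. The other three contain $\Q(\sqrt{-3})$, so they have no prime of norm $2$. The bound is therefore at least $\min\{3\sqrt{117},\,2\sqrt{225}\}=30$, which exceeds $1.05\cdot28$.

\emph{Differential case.} The square of the bound is $|d_E|p^2$, with $p$ split in $E$. For $p=2$ it is $28$ if $d_E=-7$, and at least $60$ otherwise. For $p=3$ it is at least $72$, and for $p\geq5$ it is at least $75$. Again only the extremal spaces remain.
\end{IEEEproof}

\subsection{Proof of Theorem \ref{thm_opt}, part 2}
Let $n$ be large. By Lemma \ref{lem_sieve} and $\xi\geq\xi^+-3$,
\begin{equation}
\label{eqn_final}
n\log\mu-\xi\leq C'n(1+\log\Delta)-\xi^+/4 .
\end{equation}

If $W$ is not extremal, Lemma \ref{lem_disc} and $\Delta_0\leq28$ give $\log(\Delta/\Delta_0)\geq(1+\log\Delta)/C$. The last term of \eqref{eqn_main} is of order $n^2(1+\log\Delta)$ and dominates \eqref{eqn_final}. Hence $\delta(\Lambda)<\delta_n$.

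Let $W$ be extremal. Then $\Delta=\Delta_0$. Every place with $q_v=2$ has $m_v=n$, so all $\xi_p\geq0$ by Lemma \ref{lem_xi}. If $\xi>n^2/100$, then \eqref{eqn_final} is negative and $\delta(\Lambda)<\delta_n$.

Suppose finally that $\xi\leq n^2/100$. By \eqref{eqn_link}, $x_v\leq n^2/5$ for every $v$. We apply Lemma \ref{lem_local}(c) at each place.
\begin{itemize}
\item If $d_v=0$, take $e=0$. Then $N(\mathcal K_v)$ contains all elements of valuation $\nu_v$.
\item If $v|2$, take $e=1$. Since $q_v=2$, we have $U_1=\mathcal O^\times$, and the same conclusion holds.
\item At the prime $7$ in the differential case, take $e=0$. Then $N(\mathcal K_7)$ contains one of the two square classes of valuation $\nu_7$.
\end{itemize}
The field $k$ has class number one, so $\mathfrak a=a\mathcal O_k$ for some $a$. Since $-1$ is not a square modulo $7$, one of $a$ and $-a$ lies in every $N(\mathcal K_v)$, and it is a value of $N$ on $\Lambda$. Hence $\mu\leq1$, and \eqref{eqn_main} gives $\delta(\Lambda)\leq\delta_n$. All constants used in this section are effective. \hfill$\blacksquare$

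\section{Comparison with Known Codes}
\label{sec6}
Table \ref{tab} lists the values given by \eqref{eqn_standard}. The first two rows are the best maximal orders of \cite{VHLR} over $\Q(i)$ and $\Q(\sqrt{-3})$, which correspond to QAM and HEX symbols. Their values are $10^{-(n-1)/4}$ and $(4/3)^{n/4}12^{-(n-1)/4}$. The Golden code has $\delta\approx0.447$.

\begin{table}[h]
\caption{Normalized minimum determinants}
\label{tab}
\centering
\begin{tabular}{l|ccccc}
$n$ & 2 & 3 & 4 & 5 & 8\\
\hline
Centre $\Q(i)$ & 0.562 & 0.316 & 0.178 & 0.100 & 0.0178\\
Centre $\Q(\sqrt{-3})$ & 0.620 & 0.358 & 0.207 & 0.119 & 0.0230\\
Construction \ref{cons_coh} & 0.535 & 0.329 & 0.202 & 0.124 & 0.0289\\
\hline
Construction \ref{cons_herm} & 0.435 & 0.189 & 0.082 & 0.036 & 0.0029
\end{tabular}
\end{table}

By Theorem \ref{thm_opt}, the best coding gain tends to $1/\sqrt7$ in the coherent case and to $1/\sqrt{28}$ in the differential case. The bound of Example \ref{eg_hermite} grows like $n$, so the gap between that bound and the known codes is due to the bound. As $n\to\infty$, no lattice improves on the QAM orders of \cite{VHLR} by more than $0.78$ dB, or on the HEX orders by more than $0.55$ dB.

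For $n=2$, the value $28^{-1/4}$ of Construction \ref{cons_herm} is optimal as well. It is Oppenheim's constant for quaternary forms of signature $(1,3)$ \cite{Opp}.

\section{Discussion}
\label{sec7}
Division algebras are thus necessary for full-rate NVD lattices in every dimension, and in large dimension they determine the optimal coding gain exactly. Three questions are not settled here.
\begin{enumerate}
\item The constant $n_0$ has not been computed, and the proof as written gives a very large value. Some restriction on $n$ is needed in the coherent case, because Table \ref{tab} shows that $\Q(\sqrt{-3})$ is the better centre for $n\leq4$. We expect the best entry of each column to be optimal among coherent lattices, and Construction \ref{cons_herm} to be optimal for all $n$. Lemma \ref{lem_local} holds in small dimensions too, but a sharper global argument is needed there.
\item The theorems concern lattices. We do not know whether nonlinear codebooks can recover the factor of order $n$ in Example \ref{eg_hermite}.
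\item The relay-matrix conditions and the group decodability studied in \cite{RaR} have not been imposed. They lead to codes of lower rate, to which Theorem \ref{thm_class} does not apply.
\end{enumerate}

\appendices
\section{Proof of Theorem \ref{thm_class}}
\label{app_class}
On a lattice in a division space, $N$ takes its values in a fractional ideal of $k$ and vanishes only at $0$. Such an ideal is discrete in $\C$, so the lattice has NVD. Conversely, let $\md(\Lambda)>0$.

\emph{Step 1: the orbit closure.} Let $H\subset\mathrm{SL}_\R(V)$ be the group of maps $X\mapsto PXP'$ in the coherent case, and of maps $X\mapsto PXP^H$ in the differential case, where $P,P'\in\mathrm{SL}_n(\C)$. It is generated by unipotent one-parameter subgroups. By Ratner's theorem \cite{Rat}, the closure of $H\Lambda$ in the space of lattices is $L\Lambda$, where $L\supset H$ is a closed connected group in which the stabilizer of $\Lambda$ is a lattice. Since $H$ preserves $\det$, passing to limits gives
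\begin{equation}
\label{eqn_closure}
|\det(gX)|\geq\md(\Lambda)\qquad(g\in L,\ 0\neq X\in\Lambda).
\end{equation}
In particular, $L$ is not transitive on $V\setminus\{0\}$. Let $\mathfrak h\subset\mathfrak l$ be the Lie algebras of $H$ and $L$. Then $\mathfrak l$ is an $H$-module.

In the differential case, $\mathfrak{sl}(V)/\mathfrak h$ complexifies to the irreducible module $\mathfrak{sl}_n\otimes\mathfrak{sl}_n$. Hence $\mathfrak l=\mathfrak h$.

In the coherent case,
$$
\mathrm{End}_\R(V)/\mathfrak h=\C\oplus(\mathfrak{sl}_n\otimes_\C\mathfrak{sl}_n)\oplus\mathfrak p,
$$
where $\mathfrak p$ is the space of antilinear maps. No two of these summands have a common constituent. The middle one is irreducible over $\R$, and together with $\mathfrak h$ it gives $\mathfrak{sl}_\C(V)$. The space $\mathfrak p$ generates $\mathfrak{sl}_\R(V)$. Both groups are transitive on $V\setminus\{0\}$, so $\mathfrak l$ contains neither summand. For $n\geq3$ the module $\mathfrak p$ is irreducible, and so $\mathfrak l\cap\mathfrak p=0$.

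For $n=2$, $\mathfrak p$ is a sum of two copies of an absolutely irreducible module. Its proper nonzero submodules are the antilinear parts of the algebras $\mathfrak{so}(f_\theta)$, where $f_\theta=\mathrm{Re}(e^{i\theta}\det)$ has signature $(4,4)$. Suppose that $\mathfrak l\supset\mathfrak{so}(f_\theta)$. By the theorems of Meyer and Margulis \cite{Mar}, $\inf|f_\theta|=0$ on $\Lambda\setminus\{0\}$. The identity component of $\mathrm{SO}(f_\theta)$ moves any $X\neq0$ to $\mathrm{diag}(1,e^{-i\theta}f_\theta(X))$. This contradicts \eqref{eqn_closure}.

In all cases, $L$ is $H$ or the product of $H$ with the scalars of modulus one.

\emph{Step 2: rationality.} The centre of $L$ is compact, so the stabilizer of $\Lambda$ projects to a lattice in the adjoint group of $H$. By Borel's density theorem, the commutator subgroup $\Gamma_0$ of this stabilizer is Zariski dense in the real algebraic group $H$.

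Put $W=\Q\Lambda$. The commutant of $\Gamma_0$ in $\mathrm{End}_\R(V)$ equals that of $H$, which is $\C$ in the coherent case and $\R$ in the differential case. It is defined by linear equations that are rational with respect to $W$. Its rational points therefore form a field $k$ as in Definition \ref{defn_space}, and $W$ is a $k$-form of $V$. The $\Gamma_0$-invariant forms of degree $n$ over $k\otimes\R$ are the multiples of $\det$. This line is defined over $k$, so a nonzero multiple of $\det$ has coefficients in $k$.

\emph{Step 3: the algebra.} Fix $0\neq X_0\in\Lambda$ and put $\mathcal J=WX_0^{-1}$. This is a $k$-form of the vector space $M_n(\C)$. It contains $I$, and $\det$ has coefficients in $k$ on it. The coefficients of $\det(I+tX)$ show that $\tr(XY)\in k$ for $X,Y\in\mathcal J$. The adjugate is the gradient of $\det$ for this bilinear form, so it maps $\mathcal J$ to itself. Expanding $(I-tX)^{-1}$ in powers of $t$ shows that $\mathcal J$ is closed under squaring.

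Thus $\mathcal J$ is a $k$-form of the Jordan algebra $M_n(\C)^+$, with generic norm $\det$. Such a form is either $B^+$ for a central simple $k$-algebra $B$, or the space of symmetric elements of a central simple algebra with unitary involution \cite[Ch.~IX]{KMRT}. For $n=2$, the algebra in question is the Clifford algebra of the trace-zero part of $\mathcal J$.

If $B$ were not a division algebra, then $\mathcal J$ would contain a nontrivial idempotent, and $\Lambda$ would contain a nonzero singular matrix. In the coherent case, $E$ is totally imaginary because $k$ is. In the differential case, the Lie algebra preserving $\det$ on $V$ is the simple real algebra $\mathfrak{sl}_n(\C)$. It would be a product of two algebras if $\mathcal J$ were of inner type or $E$ were real. Hence $\mathcal J$ is a division space, and $X\mapsto XX_0$ is a realization. \hfill$\blacksquare$

\section{Proof of Proposition \ref{prop_lg}}
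\label{app_lg}
We first find $X\in W$ with $NX=a$. The reduced norm of a central simple algebra over a totally imaginary field is surjective, by the Hasse--Schilling theorem. This settles the inner type. For the outer type, it shows that replacing $X$ by $gX\tau(g)$ multiplies $NX$ by an arbitrary element of $N_{E/k}(E^\times)$. It therefore suffices to reach $a$ modulo norms.

Let $\Sigma$ be the set of places of $k$, finite or not, at which $a$ is not a local norm from $E$. It is finite and of even size. If it is empty, take $X=1$. Otherwise, note that $B$ splits at each $v\in\Sigma$. By weak approximation, some $X_1\in W$ has $n$ distinct eigenvalues in $k_v$ for every $v\in\Sigma$. Then $K=k(X_1)\subset W$ is a field of degree $n$ in which every $v\in\Sigma$ splits completely. Choose one place of $K$ above each $v\in\Sigma$. These places do not split in $KE$. By class field theory, some $X\in K^\times$ fails to be a local norm from $KE$ exactly at these places. Then $NX=N_{K/k}(X)$ fails to be a local norm from $E$ exactly on $\Sigma$. By Hasse's norm theorem, $NX/a$ is a norm from $E$.

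Let $G$ be $\mathrm{SL}_1(B)\times\mathrm{SL}_1(B)$ acting by $X\mapsto gXg'^{-1}$ for the inner type. For the outer type, let $G$ be $\mathrm{SL}_1(B)$, viewed over $k$ and acting by $X\mapsto gX\tau(g)$. At each finite place, $G(k_v)$ is transitive on $\{Y\in W_v:NY=a\}$. This is clear when $W_v$ is an algebra. Otherwise it holds because $p$-adic Hermitian forms are classified by rank and determinant, and unitary groups contain elements of every determinant of norm one.

By hypothesis, the set of finite adelic points of $G$ that move $X$ into $\prod_p\Lambda_p$ is therefore nonempty, and it is open. The group $G$ is simply connected, and each of its simple factors is noncompact at infinity. By strong approximation \cite[Thm.~7.12]{PlR}, this set contains a point of $G(k)$. That point moves $X$ into $\Lambda$. \hfill$\blacksquare$

\section{Proposition \ref{prop_fe} for Hermitian Matrices}
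\label{app_fe}
We use induction on $n$. The case $n=1$ is Tate's local functional equation. Write
$$
X=\begin{bmatrix}a&b^H\\b&X'+a^{-1}bb^H\end{bmatrix},\qquad
Y=\begin{bmatrix}y_0&y^H\\y&Y'\end{bmatrix},
$$
so that $\det X=a\det X'$ and $dX=da\,db\,dX'$.

\emph{Rationality.} Near any nonzero matrix, a change of basis makes $a\neq0$. If $\Phi$ vanishes near $0$, then $Z(\Phi,\omega)$ is thus a finite sum of monomials in $t$ times integrals of size $n-1$. For general $\Phi$, apply this to $\Phi(X)-\Phi(X/\pi)$, whose integral is $(1-t^nq^{-n^2})Z(\Phi,\omega)$. It follows that $Z$ is rational. After multiplication by the polynomial $A$ of size $n-1$, its nonzero poles lie on the circle $|t|=q^n$.

\emph{Functional equation.} Suppose first that $\hat\Phi$ is supported where $Y'$ is invertible. We have
$$
\tr(XY)=ay_0+\mathrm{Tr}(b^Hy)+\tr(X'Y')+a^{-1}b^HY'b,
$$
where $\mathrm{Tr}$ is the trace of $E_v/F$. We integrate successively over $X'$, $b$ and $a$. By induction, the integral over $X'$ gives the factors $\Gamma$ with $j\leq n-2$, multiplied by $(\omega^{-1}\eta^{n-2}|\cdot|^{1-n})(\det Y')$. By Weil's formula for the Fourier transform of a quadratic character \cite{Wei}, the integral over $b$ gives
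$$
\epsilon\,(\eta|\cdot|^{-1})\big(\det(a^{-1}Y')\big)\,\psi(-a\,y^HY'^{-1}y).
$$
Since $y_0-y^HY'^{-1}y=\det Y/\det Y'$, the integral over $a$ gives
$$
\Gamma(\omega\eta^{n-1}|\cdot|^{n-1})\,(\omega^{-1}\eta^{n-1}|\cdot|^{-n})(\det Y/\det Y').
$$
The characters of $\det Y'$ cancel, and \eqref{eqn_fe} follows for these $\Phi$.

The difference of the two sides of \eqref{eqn_fe} is a distribution in $Y$ that transforms by a character under $\mathrm{GL}_n(E_v)$. It vanishes on an open set meeting every nonsingular orbit, so it is supported on the singular matrices. These form finitely many orbits. On each stabilizer the modulus of the determinant is nonconstant, so by Frobenius reciprocity each orbit carries such a distribution for at most one value of $|t|$. Hence \eqref{eqn_fe} holds for generic $t$, and so identically.

\emph{Poles.} On the circle $|t|=q^n$, the integral on the right of \eqref{eqn_fe} converges absolutely. The only possible pole there is the simple pole of the factor with $j=n-1$. It is removed by the corresponding factor of $A$. \hfill$\blacksquare$

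\end{document}
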